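\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Integral points on complete intersections of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine complete intersection over $\ZZ$, of dimension $m$ and codimension $r$, which is non-singular at infinity. We show that if $\deg X\geq 6(2r)^m$, then $X$ has $O(B^{\lceil m/2\rceil})$ integral points of height at most $B$, uniformly in the coefficients. This bound is attained in every multidegree. The proof combines an iterated determinant method with a Chern class estimate for families of subvarieties of low degree.
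\end{abstract}

\maketitle

\section{Introduction}

For a closed subset $Y$ of $\Aff^n$ and a real number $B\geq1$, put
\[
Y(B)=Y\cap\ZZ^n\cap[-B,B]^n,\qquad N(Y,B)=\#Y(B).
\]
Let $f_1,\ldots,f_r\in\ZZ[X_1,\ldots,X_n]$ have degrees $d_i\geq2$ and leading forms $F_i$, where $n\geq r+2$. Let $X\subset\Aff^n$ be defined by the $f_i$, and $Z\subset\PP^{n-1}$ by the $F_i$. \emph{We always assume that the scheme $Z_\QQ$ is non-singular of codimension $r$.} We write
\[
m=n-r,\qquad \ell=\lceil m/2\rceil,\qquad d=\max_i d_i,\qquad \delta=d_1\cdots d_r.
\]

Extending the $q$-analogue of van der Corput's method of Heath-Brown \cite{HB94}, Marmon \cite[Thm.~1]{M08} proved that
\begin{equation}\label{eq:marmon}
N(X,B)\ll B^{n-3r+r^2\frac{13n-5-3r}{n^2+4nr-n-r-r^2}}(\log B)^{n/2}\Bigl(\sum_{i=1}^r\log\|F_i\|\Bigr)^{2r+1}
\end{equation}
when $n\geq4r+2$ and all $d_i\geq3$. He later iterated the differencing \cite{M10,M16}. If all $d_i\geq k\geq4$, then \cite{M16} gives an exponent that tends to $n-kr$ as $n/r\to\infty$, but it requires $n>2^{k-2}(k-1)r$.

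For large degrees the determinant method does better. Verzobio \cite{V} obtained the exponent $n-3+\epsilon$ for hypersurfaces with smooth projective closure when $n\geq5$ and $d\geq50$. The work closest to ours is that of Salberger and Wooley \cite{SW}. They reached the square-root barrier on complete intersections whose degree is superexponential in the dimension, roughly of size $m^{cm}$. We obtain the optimal bound under a condition that, for fixed $r$, is only exponential.

\begin{thm}\label{thm:optimal}
Suppose that
\[
\delta>\min(2r,m+1)^m.
\]
If $r=1$ and $m$ is even, suppose further that $\delta\geq6\cdot2^m$. Then
\[
N(X,B)\ll_{n,d}B^{\lceil (n-r)/2\rceil}.
\]
Moreover, there is $\nu=\nu(n,d)>0$ such that all but $O_{n,d}(B^{\ell-\nu})$ points of $X(B)$ lie on linear subspaces of dimension $\ell$ contained in $X$. If $m$ is odd, there are only $O_{n,d}(1)$ such subspaces.
\end{thm}

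Linear subspaces are not required to pass through the origin. The implied constants are independent of the coefficients of the $f_i$.

\begin{rem}
The bound is best possible in every multidegree. Take $f_i=\sum_{k>\ell}X_kG_{ik}$ with general integral forms $G_{ik}$ of degree $d_i-1$. Then $X$ contains the subspace $X_{\ell+1}=\cdots=X_n=0$, so $N(X,B)\gg B^\ell$. Away from the corresponding $\PP^{\ell-1}$, the scheme $Z_\QQ$ is non-singular by Bertini's theorem. On this $\PP^{\ell-1}$ the Jacobian is a general $r\times(n-\ell)$ matrix of forms. It drops rank in codimension $m-\ell+1>\ell-1$, hence nowhere.
\end{rem}

For smaller degrees we have the following estimates, the first of which needs no further hypothesis.

\begin{thm}\label{thm:general}
Let $\epsilon>0$.
\begin{itemize}
\item[(i)] We have $N(X,B)\ll_{n,d,\epsilon}B^{\ell+(m-\ell)\delta^{-1/m}+\epsilon}$.
\item[(ii)] If $r=1$, $m\geq4$ and $d\geq4m$, then $N(X,B)\ll_{n,d,\epsilon}B^{1+(m-1)\theta+\epsilon}$, where $\theta=\max(1/2,d^{-1/m})$.
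\end{itemize}
\end{thm}

\begin{cor*}
\begin{itemize}
\item[(i)] Let $k\geq2$ be an integer. If $n\geq(4k-3)r$ and all $d_i\geq16^{k-1}$, then $N(X,B)\ll_{n,d,\epsilon}B^{n-kr+\epsilon}$.
\item[(ii)] If $s\geq2$ and $d>2^{2s-1}$, then the equation
\[
x_1^d+\cdots+x_s^d=x_{s+1}^d+\cdots+x_{2s}^d
\]
has $s!B^s+O_{s,d}(B^{s-\nu})$ solutions in positive integers $x_i\leq B$, for some $\nu>0$.
\end{itemize}
\end{cor*}

Thus, for $n\geq9r$ and $d_i\geq256$, the right hand side of \eqref{eq:marmon} may be replaced by $B^{n-3r+\epsilon}$. Part (ii) of the corollary is proved in \cite{SW} for $d\geq(2s)^{4s}$.

These results are deduced from a statement about arbitrary varieties. By a \emph{variety} we mean an irreducible closed set over $\CC$. For a variety $Y\subset\Aff^n$, a point $\xx\in Y$ and $0<\theta\leq1$, let $\lambda_Y(\xx,\theta)$ be the largest $j$ for which there is a subvariety $V\subset Y$ with
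\[
\xx\in V,\qquad \dim V=j,\qquad \deg V<\theta^{-j}.
\]
If there is no such $j$, put $\lambda_Y(\xx,\theta)=0$. This is a non-increasing function of $\theta$. We set $\lambda_Y(\xx,\theta)=\dim Y$ for $\theta\leq0$.

\begin{thm}\label{thm:profile}
Let $Y\subset\Aff^n$ be a variety, and let $\varphi:(0,1]\to[0,n]$ be non-increasing. The number of $\xx\in Y(B)$ such that $\lambda_Y(\xx,\theta)\leq\varphi(\theta)$ for all $\theta\in(0,1]$ is
\[
O_{n,\deg Y,\epsilon}\bigl(B^{\int_0^1\varphi(\theta)\,d\theta+\epsilon}\bigr).
\]
\end{thm}

Theorem \ref{thm:profile} is proved in Section \ref{sec:det} by the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB02}. The use of square-free moduli, and the comparison of the auxiliary hypersurfaces for moduli that differ in one prime, are ideas of Salberger \cite{S}, who obtained bounds of this kind for surfaces. Threefolds are treated in \cite{V}. We use Ramsey's theorem to make the comparison in all codimensions at once.

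Section \ref{sec:geom} contains the geometry. As in \cite{SW}, the Lefschetz theorem excludes subvarieties of low degree and dimension above $\ell$. In addition, we show that those of dimension $j\leq\ell$ sweep out a set of codimension at least $j-1$. The two ingredients are combined in Section \ref{sec:main}.

\begin{rem}
One may hope for the bound $B^{\ell+\epsilon}$ as soon as $\sum d_i\geq n-\ell$. We do not prove this. For points on no subvariety of low degree, Theorem \ref{thm:profile} gives the exponent $m\delta^{-1/m}$, which is at most $m/2$ only when $\delta\geq2^m$. For fixed degrees $d_i\geq 3$ and $n\to\infty$, the results of \cite{M08,M16} remain stronger than Theorem \ref{thm:general}.
\end{rem}

\section{Geometric Preliminaries}\label{sec:geom}

In this section we work over $\CC$, and implied constants depend only on $n$, $d$ and, where it occurs, $e$. We use freely B\'ezout's inequality: the degrees of the components of an intersection of varieties add up to at most the product of their degrees \cite[\S12.3]{F}.

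Let $\bar X\subset\PP^n$ be defined by the homogenizations $\tilde f_i$ of the $f_i$. Its intersection with the hyperplane at infinity is $Z$, so it has pure dimension $m$. The set $\Sigma\subset\bar X$ on which the Jacobian of the $\tilde f_i$ has rank less than $r$ is closed and misses that hyperplane. Hence $\Sigma$ is finite.

\begin{lem}\label{lem:lefschetz}
Every subvariety of $Z$ of dimension greater than $(m-1)/2$, and every subvariety of $X$ of dimension greater than $\ell$, has degree divisible by $\delta$.
\end{lem}

\begin{proof}
By the Lefschetz hyperplane theorem, $H^{2c}(Z,\ZZ)$ is generated by the $c$-th power of the hyperplane class when $2c<\dim Z=m-1$. This gives the first statement. If $V\subset X$ has dimension $j>\ell$, its closure cuts out at infinity a cycle on $Z$ of degree $\deg V$ and dimension $j-1>(m-1)/2$. This gives the second.
\end{proof}

For $0\leq j\leq\ell$ and a positive integer $e$, let $Y_j(e)$ be the Zariski closure of the union of all $j$-dimensional subvarieties of $X$ of degree at most $e$. Put
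\[
\kappa=\max\Bigl(d-1,\ \frac1\ell\sum_{i=1}^r(d_i-1)\Bigr).
\]

\begin{lem}\label{lem:sweep}
The set $Y_j(e)$ has $O(1)$ components, each of degree $O(1)$. If $j\leq1$, or if $\kappa\geq2(e+m+1-2j)$, then
\[
\dim Y_j(e)\leq m+1-j.
\]
\end{lem}

For middle-dimensional linear spaces on smooth hypersurfaces, this amounts to the finiteness theorem in Starr's appendix to \cite{BHB}.

\begin{proof}
Subvarieties of given dimension and bounded degree are parametrized by finitely many Chow varieties. By Chevalley's theorem, the pairs $((f_1,\ldots,f_r),\xx)$ for which $\xx$ lies on a subvariety of $X$ of the kind considered form a constructible set. Its fibres are therefore described by $O(1)$ equations and inequations of degree $O(1)$, and the first assertion follows.

The second is trivial for $j\leq1$. Let $j\geq2$, put $y=m+2-j>j$, and suppose that $\dim Y_j(e)\geq y$. Then some irreducible family of $j$-dimensional subvarieties of $\bar X$, of a common degree $e_0\leq e$, sweeps out a set of dimension at least $y$. Restrict it to a general subvariety $T$ of the base of dimension $y-j$. It then sweeps out a dense subset of a variety $Y\subset\bar X$ of dimension $y$.

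After resolving singularities and shrinking $T$, we have a smooth irreducible variety $\cV$ of dimension $y$, a smooth projective morphism $\cV\to T$, and a dominant morphism $\phi:\cV\to Y$ taking each fibre birationally onto a member of the family. We may also arrange that the Gauss map of $Y$ pulls back to a morphism on $\cV$. Thus the trivial bundle $\cO^{n+1}$ of linear forms has a subbundle $C$ of rank $n-y$, whose fibre at a general point $P$ consists of the forms vanishing on the embedded tangent space to $Y$ at $\phi(P)$. Put
\[
L=\phi^*\cO(1),\qquad H=c_1(L),\qquad G=c_1(C^\vee)=c_1(\cO^{n+1}/C).
\]

We first bound $G$. Taking $1$-jets of linear forms gives a map from $\cO^{n+1}$ to the bundle $P^1(L)$ of principal parts. Since $\phi$ is generically \'etale, this induces a generically bijective map $\cO^{n+1}/C\to P^1(L)$. We have $c_1(P^1(L))=K_\cV+(y+1)H$. Hence, on a general fibre $V$ of $\cV\to T$, the class $K_V+(y+1)H-G$ is effective or zero.

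The preimages of $j-1$ general hyperplanes cut out on $V$ a smooth curve birational to a curve of degree $e_0$. Its genus is at most $(e_0-1)(e_0-2)/2$, so by adjunction
\[
K_VH^{j-1}+(j-1)e_0\leq e_0(e_0-3).
\]
It follows that on $V$ we have
\begin{equation}\label{eq:slope}
GH^{j-1}\leq e_0k,\qquad\text{where } k=e_0+y-j-1=e_0+m+1-2j\leq\kappa/2.
\end{equation}

Now let $W\subset V$ be the preimage of one general hyperplane. It is smooth and irreducible of dimension $b=j-1$, and $\phi(W)$ misses $\Sigma$. The gradients of the $\tilde f_i$ define a map from $A=\bigoplus_iL^{1-d_i}$ to $\cO^{n+1}$. Its image lies in $C$ at general points of $\cV$, hence everywhere, and it is injective on every fibre over $W$. So on $W$ the quotient $C/A$ is a vector bundle of rank $n-y-r=b-1$, and its $b$-th Chern class vanishes. Writing $\prod_i(1-(d_i-1)z)^{-1}=\sum_th_tz^t$, this says that
\begin{equation}\label{eq:chern}
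\sum_{i=0}^b(-1)^ih_{b-i}\,c_i(C^\vee)H^{b-i}=0\qquad\text{on }W.
\end{equation}

The bundle $C^\vee$ is globally generated, so all Schur polynomials in its Chern classes are represented by non-negative cycles \cite[Ex.~12.1.7]{F}. By Pieri's rule, $c_1^i-c_i$ is a non-negative combination of Schur polynomials. Hence
\[
0\leq c_i(C^\vee)H^{b-i}\leq G^iH^{b-i}.
\]
The classes $G$ and $H$ are nef, so the Khovanskii--Teissier inequality \cite[Cor.~1.6.3]{L} gives $(G^iH^{b-i})(H^b)^{i-1}\leq(GH^{b-1})^i$ for $1\leq i\leq b$. Since $H^b=e_0$ on $W$, we deduce from \eqref{eq:slope} that $G^iH^{b-i}\leq e_0k^i$.

Finally, $h_t\geq(d-1)h_{t-1}$, and $th_t\geq h_1h_{t-1}$ by Newton's identities. Thus $h_t\geq\kappa h_{t-1}$ for $1\leq t\leq b$. Dividing \eqref{eq:chern} by $e_0h_b$, we get
\[
1\leq\sum_{i\text{ odd}}(k/\kappa)^i\leq\frac23,
\]
a contradiction.
\end{proof}

The \emph{direction} of an $\ell$-dimensional linear subspace of $\Aff^n$ is its translate through the origin, regarded as a point of the Grassmannian in its Pl\"ucker embedding.

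\begin{lem}\label{lem:linear}
Assume the hypotheses of Theorem \ref{thm:optimal}, and let $\Phi$ be the family of $\ell$-dimensional linear subspaces contained in $X$. If $m$ is odd, then $\#\Phi=O(1)$. If $m$ is even, then $O(1)$ members of $\Phi$ have any given direction, and the closure of the set of directions is a union of $O(1)$ points and $O(1)$ curves, each of degree at least $\delta$ and at most $O(1)$.
\end{lem}

\begin{proof}
We first check that $\dim Y_\ell(1)\leq m+1-\ell$. By Lemma \ref{lem:sweep} we may assume $m\geq3$, and we need $\kappa\geq2$ for odd $m$ and $\kappa\geq4$ for even $m$. If $r=1$, then $\kappa\geq2^m$. If $r\geq2$, then $\sum(d_i-1)\geq\log_2\delta>2m$, so $\kappa>2m/\ell$. Either bound suffices.

For odd $m$ we have $m+1-\ell=\ell$. The members of $\Phi$ are then components of $Y_\ell(1)$, and we are done.

Let $m=2\ell$. The members with a given direction $D$ correspond to the points of a subset of $\CC^n/D$ defined by polynomials of degree at most $d$. If this set contained a curve, the cylinder over it would contain a $\PP^\ell$ at infinity, contrary to Lemma \ref{lem:lefschetz}. So the set consists of $O(1)$ points.

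Suppose that $\Phi$ has a component of dimension at least $2$. Its members sweep out a variety $Y$ of dimension $\ell+1$. Infinitely many of them pass through a general point of $Y$, and these lie in the tangent space at that point. Hence $Y$ equals this tangent space, again contrary to Lemma \ref{lem:lefschetz}.

Thus $\dim\Phi\leq1$. As $\Phi$ is defined by equations of bounded degree, the closure of the set of directions consists of $O(1)$ points and $O(1)$ curves of degree $O(1)$. Such a curve $\Gamma$ parametrizes $(\ell-1)$-planes in $Z$. They sweep out a variety of dimension $\ell$ and degree at most $\deg\Gamma$. So $\deg\Gamma\geq\delta$ by Lemma \ref{lem:lefschetz}.
\end{proof}

\section{Points on Varieties in Residue Classes}\label{sec:det}

The following bounds are standard.

\begin{lem}\label{lem:trivial}
Let $V\subset\Aff^n$ be a variety of dimension $j$. For every prime $p$, the points of $V\cap\ZZ^n$ lie in $O(p^j)$ classes modulo $p$. In particular, $N(V,B)\ll B^j$. The constants depend only on $n$ and $\deg V$.
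\end{lem}

\begin{proof}
Any $j+1$ of the coordinates satisfy a non-zero polynomial relation on $V$ of degree at most $\deg V$. Expand its coefficients in a basis of their $\QQ$-span. This gives a primitive integral polynomial in these coordinates that vanishes on $V\cap\ZZ^n$. Modulo $p$, these polynomials together define a scheme of dimension at most $j$, which has $O(p^j)$ points by \cite[Lemma~5]{M08}. For the last bound, take $2B<p\ll B$.
\end{proof}

The next lemma is a form of the $p$-adic determinant method of \cite{HB02,S}. We prove it in the form we need.

\begin{lem}\label{lem:det}
Let $V\subset\Aff^n$ be a variety of dimension $j\geq1$ and degree $e$, let $\eta>0$, and let $B$ be sufficiently large. There is a polynomial $\Delta_V\in\ZZ[X_1,\ldots,X_n]$ of degree $O(1)$, with coefficients of size at most $B^{O(1)}$ and not vanishing identically on $V$, that has the following property. Suppose that $q$ is square-free, $\ba\in\ZZ^n$, and
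\begin{equation}\label{eq:admissible}
q\geq B^{e^{-1/j}+\eta},\qquad \gcd(\Delta_V(\ba),q)=1.
\end{equation}
Then some polynomial $g$ of degree $O(1)$, not vanishing identically on $V$, vanishes at every $\xx\in V(B)$ with $\xx\equiv\ba\pmod q$. All constants depend only on $n,e,\eta$.
\end{lem}

\begin{proof}
If $j=n$, the class contains at most one point of $V(B)$, and we take $\Delta_V=1$. Let $j<n$. By Cramer's rule, the space $I$ of complex polynomials of degree at most $e$ vanishing on $V(B)$ has a basis of integral polynomials with coefficients at most $B^{O(1)}$. If one of these does not vanish identically on $V$, we take it as $\Delta_V$. No point of $V(B)$ then lies in a class satisfying \eqref{eq:admissible}, and $g=1$ will do.

Otherwise, $I$ consists of all polynomials of degree at most $e$ vanishing on $V$. Choose $j$ coordinates that are algebraically independent on $V$. The irreducible relations between these and each remaining coordinate lie in $I$, and their gradients are independent at a general point of $V$. So there are $n-j$ members $g_1,\ldots,g_{n-j}$ of our basis whose Jacobian has a maximal minor $\Delta_V$ not vanishing identically on $V$.

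A general linear projection maps $V$ birationally onto a hypersurface of degree $e$ in $\Aff^{j+1}$. For $k\geq e$, the polynomials of degree at most $k$ therefore give a space of functions on $V$ of dimension at least
\[
\binom{k+j+1}{j+1}-\binom{k-e+j+1}{j+1}\geq\frac{e(k-e)^j}{j!}.
\]
Hence we may choose monomials $M_1,M_2,\ldots$, linearly independent on $V$, with
\[
\deg M_i\leq(j!\,i/e)^{1/j}+e+1.
\]
Let $\xx_1,\ldots,\xx_s\in V(B)$ be congruent to $\ba$ modulo $q$, and put
\[
D=\det(M_i(\xx_t))_{i,t\leq s},\qquad \sigma=\sum_{i\leq s}(j!\,i)^{1/j}.
\]
Then
\begin{equation}\label{eq:upper}
|D|\leq s!\,B^{e^{-1/j}\sigma+(e+1)s}.
\end{equation}

Let $p\mid q$. The minor $\Delta_V$ is a $p$-adic unit at $\xx_1$. By the implicit function theorem, there is an $n$-tuple $\psi$ of power series in $j$ variables over $\ZZ_p$ such that $\xx_t=\psi(\bu_t)$ with $\bu_t\in(p\ZZ_p)^j$ for every $t$. Expanding the rows, we express $D$ as a convergent $\ZZ_p$-linear combination of determinants $\det(\bu_t^{\alpha_i})$ with distinct multi-indices $\alpha_1,\ldots,\alpha_s$. If these are ordered by size, then $i\leq\binom{|\alpha_i|+j}{j}$, so $|\alpha_i|\geq(j!\,i)^{1/j}-j$. Thus $v_p(D)\geq\sigma-js$ for every $p\mid q$. Consequently, either $D=0$ or $|D|\geq q^{\sigma-js}$.

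Since $\sigma/s\to\infty$ as $s\to\infty$, we can fix $s=O(1)$ so that the second alternative contradicts \eqref{eq:admissible} and \eqref{eq:upper} for large $B$. Then all these determinants vanish. So a non-trivial linear combination $g$ of $M_1,\ldots,M_s$ vanishes at all points of $V(B)$ in the class of $\ba$.
\end{proof}

Lemma \ref{lem:det} cannot simply be repeated with one modulus. The varieties it produces depend on the modulus, and may be singular modulo its prime factors at the points we wish to count. The next proposition overcomes this.

\begin{prop}\label{pro:ramsey}
Let $Y\subset\Aff^n$ be a variety, let $K$ be a positive integer, and let $B$ be sufficiently large. There is a set $\cP$ of $O(1)$ primes in $(B^{1/K},2B^{1/K}]$ and, for each product $q$ of at most $K+1$ distinct primes from $\cP$ and each class $\ba$ modulo $q$, a collection $\cF(q,\ba)$ of $O(1)$ subvarieties of $Y$ of degree $O(1)$, with the following property.

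For each $\xx\in Y(B)$ there are distinct primes $p_1,\ldots,p_{K+1}\in\cP$ such that, for every $0\leq u\leq K$, the point $\xx$ lies on a member of $\cF(p_1\cdots p_u,\xx)$ of dimension at most $\lambda_Y(\xx,(u-n)/K)$.

All constants depend only on $n$, $\deg Y$ and $K$.
\end{prop}

\begin{proof}
The size of $\cP$ will be fixed below. We use Lemma \ref{lem:det} with $\eta=1/K$, making one choice of $\Delta_V$ for each $V$, and one choice of $g$ for each $V$, $q$ and class $\ba$.

Put $\cF(1,\ba)=\{Y\}$. For $q>1$, let $\cG$ be the union of the $\cF(q/p,\ba)$ over the primes $p\mid q$. Let $\cF(q,\ba)$ consist of the irreducible components of the following sets:
\begin{itemize}
\item[(a)] $V\cap V'$, for $V,V'\in\cG$, not necessarily distinct;
\item[(b)] $V\cap\{\Delta_V=0\}$, for $V\in\cG$ of positive dimension;
\item[(c)] $V\cap\{g=0\}$, for those $V\in\cG$ of positive dimension for which \eqref{eq:admissible} holds.
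\end{itemize}
By induction and B\'ezout's inequality, the number of members of $\cF(q,\ba)$ and their degrees are bounded in terms of $n,\deg Y,K$, \emph{independently of $\#\cP$}. So there is an integer $A$, also independent of $\#\cP$, such that $|\Delta_V(\xx)|\leq B^A$ for all the varieties $V$ that occur and all $\xx\in Y(B)$.

Fix $\xx\in Y(B)$, and let $j(q)\in\{0,\ldots,n\}$ be the least dimension of a member of $\cF(q,\xx)$ containing $\xx$. By (a), we have $j(q)\leq j(q/p)$. For each $u\leq K+1$, regard $j$ as a colouring of the $u$-element subsets of $\cP$. We fix $\#\cP$ so large, in terms of $n,K,A$, that Ramsey's theorem provides a subset $\cP_\xx$ with $AK+K+1$ elements on which each of these colourings is constant. For large $B$ the interval contains enough primes. Thus $j(q)=j_u$ whenever $q$ is a product of $u$ distinct primes from $\cP_\xx$, and
\[
j_0\geq j_1\geq\cdots\geq j_{K+1}.
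\]

We claim that for $0\leq u\leq K$,
\begin{equation}\label{eq:stable}
j_u=j_{u+1}\quad\Longrightarrow\quad j_u\leq\lambda_Y(\xx,u/K).
\end{equation}
We may assume that $u\geq1$ and $j=j_u=j_{u+1}\geq1$. For each product $q$ of $u$ distinct primes from $\cP_\xx$, choose $V_q\in\cF(q,\xx)$ of dimension $j$ through $\xx$. Suppose that $q$ and $q'$ differ in one prime and $V_q\neq V_{q'}$. Then (a), applied to their least common multiple, gives $j_{u+1}<j$, which is false. Any two of our moduli are joined by a chain of such exchanges, so all the $V_q$ are equal to one variety $V$.

By (b), we have $\Delta_V(\xx)\neq0$, since otherwise $j_{u+1}<j$. Hence at most $AK$ primes of $\cP_\xx$ divide $\Delta_V(\xx)$. We may therefore choose a product $q$ of $u+1$ distinct primes from $\cP_\xx$ that is coprime to $\Delta_V(\xx)$. The variety $V$ belongs to the collection $\cG$ attached to $(q,\xx)$, and $q>B^{u/K+\eta}$. If $\deg V\geq(u/K)^{-j}$, then \eqref{eq:admissible} holds, and (c) gives $j_{u+1}<j$. So $\deg V<(u/K)^{-j}$, which proves \eqref{eq:stable}.

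Take for $p_1,\ldots,p_{K+1}$ any distinct primes of $\cP_\xx$. For $u\leq n$ the assertion is trivial. For $n<u\leq K$, the $n+2$ numbers $j_{u-n},\ldots,j_{u+1}$ lie in $\{0,\ldots,n\}$, so $j_t=j_{t+1}$ for some $t$ with $u-n\leq t\leq u$. By \eqref{eq:stable},
\[
j_u\leq j_t\leq\lambda_Y(\xx,t/K)\leq\lambda_Y(\xx,(u-n)/K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
We may assume that $B$ is large. Put $\varphi(\theta)=n$ for $\theta\leq0$, and apply Proposition \ref{pro:ramsey}. There are $O(1)$ possible sequences $p_1,\ldots,p_{K+1}$, so we may restrict attention to the points belonging to one of them. Since $p_1\cdots p_{K+1}>2B$, such a point is determined by its residues modulo these primes.

Once its class modulo $p_1\cdots p_u$ is given, the point lies on one of $O(1)$ known varieties, of degree $O(1)$ and dimension at most $\varphi((u-n)/K)$. By Lemma \ref{lem:trivial}, there are then $O(B^{\varphi((u-n)/K)/K})$ possibilities for its class modulo $p_{u+1}$. The number of points is thus $O(B^E)$, where
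\[
E=\frac1K\sum_{u=0}^K\varphi\Bigl(\frac{u-n}K\Bigr)\leq\frac{n(n+1)}K+\int_0^1\varphi(\theta)\,d\theta.
\]
It remains to take $K\geq n(n+1)/\epsilon$.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

From now on, implied constants depend only on $n$, $d$ and $\epsilon$. We write $\nu$ for a positive number depending only on $n$ and $d$, which may change from line to line.

\begin{lem}\label{lem:strata}
Let $e$ be a positive integer such that
\begin{equation}\label{eq:e}
2(e+m-3)\leq d-1,
\end{equation}
and put $\beta=(e+1)^{-1/\ell}$. For $0\leq j\leq\ell$, let $N_j$ count those $\xx\in X(B)$ for which $j$ is the largest integer in $[0,\ell]$ with $\xx\in Y_j(e)$. Put $y_j=\min(m,m+1-j)$ and $\alpha_j=\delta^{-1/y_j}$. Then $\dim Y_j(e)\leq y_j$, and $N_j\ll B^{E_j+\epsilon}$, where
\[
E_j=j+(y_j-\ell)\alpha_j+(\ell-j)\max(\alpha_j,\beta).
\]
\end{lem}

\begin{proof}
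For $j\geq2$ we have $m+1-2j\leq m-3$. So Lemma \ref{lem:sweep} shows that $Y_j(e)$ is a union of $O(1)$ varieties $Y$ of degree $O(1)$ and dimension at most $y_j$. Let $\xx\in Y$ be counted by $N_j$.

We always have $\lambda_Y(\xx,\theta)\leq y_j$. If $\theta\geq\alpha_j$, then by Lemma \ref{lem:lefschetz} a subvariety of $Y$ of dimension $i>\ell$ has degree at least $\delta\geq\theta^{-i}$. Hence $\lambda_Y(\xx,\theta)\leq\ell$. If also $\theta\geq\beta$, then a subvariety of dimension $i\leq\ell$ and degree less than $\theta^{-i}$ has degree at most $e$. Hence $\lambda_Y(\xx,\theta)\leq j$. These three bounds define a non-increasing step function with integral $E_j$, and Theorem \ref{thm:profile} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (i), apply Theorem \ref{thm:profile} to each component of $X$, with $\varphi(\theta)=m$ for $\theta<\delta^{-1/m}$ and $\varphi(\theta)=\ell$ otherwise. By Lemma \ref{lem:lefschetz}, every point is counted.

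For (ii), take $e=\lfloor\theta^{-\ell}\rfloor$. Since $m\geq4$ and $d\geq16$, we have $e\leq d^{3/5}\leq d/4+5/2$. Together with $m\leq d/4$, this gives \eqref{eq:e}. We have $\alpha_j,\beta\leq\theta$, so $E_j\leq j+(y_j-j)\theta$. This is $m\theta$ for $j=0$, and $j+(m+1-2j)\theta$ for $j\geq1$. As $1/2\leq\theta\leq1$, all these numbers are at most $1+(m-1)\theta$.
\end{proof}

Call an $\ell$-dimensional linear subspace $V\subset X$ \emph{rich} if it is the affine span of $V(B)$. We treat separately the points on and off the rich subspaces.

\begin{lem}\label{lem:poor}
Let $y\geq\ell$, and suppose that $\delta>(2y-2\ell+1)^y$. If $Y\subset X$ is a variety of dimension at most $y$ and degree $O(1)$, then all but $O(B^{\ell-\nu})$ points of $Y(B)$ lie on rich subspaces.
\end{lem}

\begin{proof}
Put $\theta=\delta^{-1/y}<1$. By Lemma \ref{lem:lefschetz}, $\lambda_Y(\xx,\theta)\leq\ell$ for all $\xx\in Y$. Apply Proposition \ref{pro:ramsey} with $K$ large and $u=\lceil\theta K\rceil+n$. We obtain $O(1)$ moduli $q$ with $B^\theta\leq q\ll B^{\theta+(n+1)/K}$, such that each $\xx\in Y(B)$ lies on a variety $V\in\cF(q,\xx)$ of dimension at most $\ell$ for one of these $q$. By Lemma \ref{lem:trivial}, only $O(q^y)$ classes $\ba$ modulo $q$ occur.

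Fix $q$, $\ba$ and $V$, with $V$ not a rich subspace. Substitute $\xx=\ba+q\mathbf z$, so that $|\mathbf z|\ll B/q$. If $\dim V<\ell$, or if $V$ is linear, then $V(B)$ lies in a variety of dimension less than $\ell$ and bounded degree, and there are $O((B/q)^{\ell-1})$ values of $\mathbf z$. Otherwise we use Pila's theorem \cite{P}: a variety of dimension $\ell$ and degree $e$ has $O_{n,e,\epsilon}(T^{\ell-1+1/e+\epsilon})$ integral points of height at most $T$. Since $\deg V\geq2$, this gives $O((B/q)^{\ell-1/2+\epsilon})$ values of $\mathbf z$.

The total is $O(B^E)$, where
\[
E=\ell-\tfrac12+\theta\bigl(y-\ell+\tfrac12\bigr)+\epsilon+O_n(1/K).
\]
The hypothesis says that $\theta(y-\ell+\frac12)<\frac12$. So $E<\ell$ when $\epsilon$ is small and $K$ is large.
\end{proof}

\begin{lem}\label{lem:rich}
Under the hypotheses of Theorem \ref{thm:optimal}, the rich subspaces together contain $O(B^\ell)$ points of $X(B)$.
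\end{lem}

\begin{proof}
For odd $m$ this follows from Lemmas \ref{lem:linear} and \ref{lem:trivial}. Let $m$ be even, and let $V$ be rich. The integral vectors in its direction form a lattice $\Lambda_V$ of rank $\ell$, which contains $\ell$ independent vectors of length $O(B)$. Hence $N(V,B)\ll B^\ell/\det\Lambda_V$. Moreover, $\det\Lambda_V$ is comparable to the height of the direction as a rational point of Pl\"ucker space.

An integral curve of degree $e$ in $\PP^N_\QQ$ has $O_{N,e}(T^{2/e})$ rational points of height at most $T$ \cite[Thm.~2]{CCDN}. The closure of the set of directions is defined over $\QQ$, and $\delta\geq3$. So by Lemma \ref{lem:linear} there are $O(T^{2/3})$ rich subspaces with $\det\Lambda_V\leq T$. Summing over dyadic ranges gives $\sum_V1/\det\Lambda_V\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By Lemmas \ref{lem:linear} and \ref{lem:rich}, it is enough to show that all but $O(B^{\ell-\nu})$ points of $X(B)$ lie on rich subspaces. If $2r\geq m+1$, then $\delta>(m+1)^m\geq(2m-2\ell+1)^m$, and this follows from Lemma \ref{lem:poor} applied to the components of $X$.

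Suppose now that $2r\leq m$, so that $\delta>(2r)^m$. We shall choose $e$ satisfying \eqref{eq:e} such that $E_j<\ell$ for every $j<\ell$. Write $v=\ell-j\geq1$.

\emph{Case 1: $r=1$ and $m$ is odd.} Take $e=2^\ell$. Then \eqref{eq:e} holds, since $d-1\geq2^m\geq2^{\ell+1}+2(m-3)$ for odd $m\geq3$. We have $\alpha_j,\beta<1/2$ and $y_j-\ell\leq v$. So $E_j<j+v=\ell$.

\emph{Case 2: $r=1$ and $m$ is even.} Take $e=3^\ell$. Then \eqref{eq:e} follows from $d\geq6\cdot4^\ell$, and $\beta<1/3$. We have $E_0\leq m\max(\alpha_0,\beta)<\ell$. For $j\geq1$ we have $y_j=\ell+v+1$ and $\ell\geq v+1$. Therefore
\[
\Bigl(2+\frac1v\Bigr)^{y_j}\leq\Bigl(2+\frac1v\Bigr)^{2v+2}4^{\ell-v-1}
=\Bigl(1+\frac1{2v}\Bigr)^{2v+2}2^m\leq\frac{81}{16}\,2^m<\delta.
\]
So both $\alpha_j$ and $\beta$ are less than $v/(2v+1)$, and
\[
E_j\leq j+(2v+1)\max(\alpha_j,\beta)<\ell.
\]

\emph{Case 3: $r\geq2$.} Take $e=\lfloor(1-1/r)^{-\ell}\rfloor$, so that $\beta<1-1/r$. Put $z=m/r\geq2$ and $w=(2r)^z$. Then $d\geq\delta^{1/r}>w$. Since $(1-1/r)^{-r}\leq4$, we have
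\[
2e\leq2\cdot4^{\ell/r}\leq2^{z+3/2}\leq\tfrac34w.
\]
Also $m=rz\leq r2^{z-1}\leq\sqrt w$, so $2m\leq w/4+4$. These inequalities give \eqref{eq:e}. Now $\alpha_j<1/(2r)\leq1-1/r$ and $y_j-\ell\leq v+1\leq2v$. Hence
\[
E_j<j+\frac vr+v\Bigl(1-\frac1r\Bigr)=\ell.
\]

In each case, Lemma \ref{lem:strata} shows that all but $O(B^{\ell-\nu})$ points of $X(B)$ lie on $Y_\ell(e)$. This is a union of $O(1)$ varieties of degree $O(1)$ and dimension at most $y=m+1-\ell$. If $m$ is odd, then $y=\ell$ and $\delta>1$. If $m$ is even, then $y=\ell+1$ and $\delta\geq6\cdot4^\ell>3^{\ell+1}$. So Lemma \ref{lem:poor} applies to each of these varieties, which completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) Put $m_0=4(k-1)r$, so that $m\geq m_0$ and $\delta\geq2^{m_0}$. If $m=m_0$, then Theorem \ref{thm:general}(i) gives the exponent $3m_0/4+\epsilon=n-kr+\epsilon$.

If $m>m_0$, we use induction. The hyperplanes not transversal to $Z$ lie in a hypersurface of degree $O(1)$ in the dual space. So some hyperplane with integral coefficients of size $O(1)$ is transversal to $Z$. After a unimodular substitution with bounded entries, it is given by $X_n=0$. Each of the $O(B)$ slices $X_n=c$ of $X$ then satisfies our standing assumption, with the same multidegree and with $n-1$ in place of $n$. Summing over $c$ gives the bound.

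(ii) Here $m=2s-1$ and $\ell=s$. By Theorem \ref{thm:optimal}, all but $O(B^{s-\nu})$ solutions lie on finitely many $s$-dimensional linear subspaces of $X$. Dilations permute these subspaces, so each passes through the origin. Let $V$ be one that contains a point with positive coordinates.

The coordinates restrict to non-zero linear forms on $V$, which fall into at least $s$ classes under proportionality. The $d$-th powers of at most $d+1$ pairwise non-proportional linear forms are linearly independent. So the equation holds on $V$ for each class separately. By positivity, every class contains a variable from each side. There are thus exactly $s$ classes, each consisting of two equal coordinates from opposite sides. Hence $V$ is one of the $s!$ diagonal subspaces, and these contribute $s!B^s+O(B^{s-1})$ solutions.
\end{proof}

\end{document}
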